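# On the elementary components of the Gorenstein locus of punctual Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $0$, and let $\mathcal{H}ilb^G_d(\mathbb P^n_k)$ parametrize the Gorenstein subschemes of dimension $0$ and degree $d$. For all large $n$ and all $d\ne 2n+9,\ 2n+11$, we prove that it has an elementary component of embedding dimension $n$ if and only if $d=2n+2$ or $d\ge 2n+8$. We also show that, in every dimension, a gap follows the degree of the compressed algebras of each odd level. Its width is bounded below by means of the syzygies of Veronese varieties.

## 1. Introduction and notation

Let $\mathcal{H}ilb_d(\mathbb P^N_k)$ be the Hilbert scheme of $d$ points and let $\mathcal{H}ilb^G_d(\mathbb P^N_k)$ be its open subset of Gorenstein schemes. J. Fogarty showed in [Fo] that the former is smooth and irreducible when $N=2$, while A. Iarrobino found in [Ia1] that it is reducible for $N\ge3$ and $d$ large.

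An irreducible component is called *elementary* if all its points represent irreducible schemes. The general point of any component is a disjoint union of general points of elementary ones. Thus the description of the components reduces to the description of these "generic singularities", whose study was begun by Iarrobino and J. Emsalem in [I–E].

In the Gorenstein case, G. Casnati and R. Notari proved in [C–N] that there are no elementary components for $2\le d\le9$. With J. Jelisiejew they reached $d\le13$ in [C–J–N]. The first one appears for $d=14$ and has Hilbert function $(1,6,6,1)$. R. Szafarczyk proved in [Sz] that the algebras with Hilbert function $(1,n,n,1)$ also give an elementary component for each $n\ge8$. Some further cases were checked by computer (see Chapter 6 of [I–K]).

As far as we know, all the elementary Gorenstein components described in the literature consist generically of compressed algebras of odd level, in the sense of [Ia2]. They have even degree, and only finitely many are known in each dimension. This leaves open a basic question: for which $n$ and $d$ is there a generic Gorenstein singularity of embedding dimension $n$ and degree $d$? In Section 5 we answer it for all large $n$, up to two values of $d$.

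**Theorem A.** *There is an integer $n_0$ with the following property. Let $n\ge n_0$ and $d\ne2n+9,\ 2n+11$. Then $\mathcal{H}ilb^G_d(\mathbb P^n_k)$ has an elementary component whose general point has embedding dimension $n$ if and only if $d=2n+2$ or $d\ge2n+8$.*

The integer $n_0$ does not depend on $d$. We also deduce that, for any fixed large $N$, the locus $\mathcal{H}ilb^G_d(\mathbb P^N_k)$ has an elementary component for every $d\ge40$. The components we construct have non-symmetric Hilbert function and, as $N$ varies, every level $s\ge4$ occurs.

The "only if" part of Theorem A is the case $e=2$ of the following result, which holds in all dimensions. Set $g(2)=5$, $g(3)=6$, $g(4)=9$ and $g(e)=e+1$ for $e\ge5$.

**Theorem B.** *Let $X\subseteq\mathbb A^n_k$ be a Gorenstein scheme of degree $d$, supported at the origin, which is not a limit of reducible schemes. Assume that its equations vanish to order at least $e\ge2$. Then either $X$ is compressed of level $2e-1$, and $d=2\binom{n+e-1}{n}$, or*
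$$d>2\binom{n+e-1}{n}+g(e).$$

In Section 2 we give a criterion for splitting a Gorenstein scheme along an arbitrary arc. It is related to the ray families of [C–J–N], and the rank estimate behind it is the one used for the cactus rank in [B–R]. In Section 3 we prove Theorem B by means of the restriction theorems of [E–G–H–P]. The idea of applying those theorems to Hankel forms of small rank comes from [B–S–V].

In Section 4 we construct algebras having only local deformations. They are perturbations of connected sums (see [A–A–M], and [Os] for their deformations), one summand being a general cubic. The use of an auxiliary piece to remove negative tangent vectors is inspired by Jelisiejew's work [Je1], [Je2]. Our algebras are not graded, so we argue directly with formal deformations.

### Notation

The field $k$ is algebraically closed of characteristic $0$. We set $S:=k[x_1,\dots,x_n]$ and $R:=k[[t]]$, and $\mathfrak m\subseteq S$ is the ideal of the origin. For a local Artinian $k$-algebra $A$ with maximal ideal $\mathfrak M$, the degree is $\dim_k(A)$, the embedding dimension is $\operatorname{emdim}(A):=\dim_k(\mathfrak M/\mathfrak M^2)$, and the level is the largest $s$ with $\mathfrak M^s\ne0$.

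A functional $\varphi\colon S\to k$ defines the bilinear form $(f,g)\mapsto\varphi(fg)$, whose kernel is an ideal $\operatorname{Ann}(\varphi)$. The Artinian Gorenstein quotients of $S$ of degree $d$ are exactly the algebras $S/\operatorname{Ann}(\varphi)$ for which this form has rank $d$. Projective spaces parametrize quotients.

## 2. Limits of reducible schemes in $\mathcal{H}ilb^G_d(\mathbb P^N_k)$

Let $X=\operatorname{spec}(S/I)$ be Gorenstein of degree $d$ and supported at the origin, with $I=\operatorname{Ann}(\varphi)$. We call $X$ *cleavable* if it is a flat limit of reducible schemes. The general point of an elementary component lies on no other component, hence it is not cleavable.

For an ideal $J\supseteq I$ let $J^\perp:=I:J$. This is the orthogonal of $J$ for the form defined by $\varphi$. Thus $J^{\perp\perp}=J$ and $\dim_k(J^\perp/I)=\dim_k(S/J)$.

**Definition 2.1.** An ideal $J\supseteq I$ is *large* if $J^\perp\subseteq J$. In this case the restriction of the form to $J$ has rank
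$$\rho(J):=d-2\dim_k(S/J)\ge0.$$

Each ideal containing a large ideal is large. In order to deform $X$ it suffices to deform $\varphi$ on the square of a large ideal.

**Lemma 2.2.** *Let $J\ne S$ be large and let $\psi_t\colon J^2\to R$ be a $k$-linear map reducing to $\varphi$ modulo $t$. Assume that the form $\psi_t(fg)$ on $J$ has rank at most $\rho(J)$ over $k((t))$, and that $\psi_t$ vanishes on no power of $\mathfrak m$. Then $X$ is cleavable.*

*Proof.* Extend $\psi_t$ to a lifting $\varphi_t\colon S\to R$ of $\varphi$. Its form has rank at most $2\dim_k(S/J)+\rho(J)=d$. On the other hand its Gram matrix on a basis of $S/I$ is invertible over $R$. Hence $(R\otimes S)/\operatorname{Ann}(\varphi_t)$ is free on that basis, and it is a flat deformation of $S/I$.

The generic fibre is not supported at the origin alone, by the last hypothesis. It contains the origin, since otherwise $J$ would map onto its algebra and the form on $J$ would have rank $d>\rho(J)$. $\square$

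An *arc* is a homomorphism of $k$-algebras $\gamma\colon S\to k[[u]]$ with $0\ne\gamma(\mathfrak m)\subseteq(u)$. We write $v(f)$ for the order of $\gamma(f)$, and $v(J)$ for the minimum of $v$ on $J$.

**Proposition 2.3.** *Assume that $d\ge3$ and that $X$ is not cleavable. Let $J_0$ be a large ideal, possibly $S$. Then for each arc the ideal $\{f\in J_0\mid v(f)\ge v(J_0^\perp)\}$ is large.*

*Proof.* Set $J_c:=\{f\in J_0\mid v(f)\ge c\}$. We assume that $J:=J_c$ is large for some $c<v(J_0^\perp)$ and we prove that $J_{c+1}$ is large.

Let $\lambda\colon J\to k$ be the coefficient of $u^c$, so that $J_{c+1}=\ker(\lambda)$. Since $\lambda$ vanishes on $J_0^\perp\supseteq I$, there is $w\in J_0$ with $\lambda(f)=\varphi(wf)$ for $f\in J$. We have
$$\mathfrak mw\subseteq J^\perp,\qquad J_{c+1}^\perp=J^\perp+kw.$$
If $w\in J$ and $\lambda(w)=0$, then $J_{c+1}$ is large. We exclude the two other cases. Notice that $J+kw\ne S$ in both of them. Otherwise either $J=S$ and $w$ is a unit, whence $d=1$, or $J=\mathfrak m$ and $w$ is a unit, whence $d\le2$.

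Let $w\in J$ and $\lambda(w)\ne0$. For $h\in J^2$ put
$$\varepsilon_t(h):=t^{-2c}\gamma(h)(t)/\lambda(w).$$
The form of $\varepsilon_t$ has rank $1$, and $\varepsilon_0(fg)=\lambda(f)\lambda(g)/\lambda(w)$. The kernel of the form of $\varphi-\varepsilon_0$ on $J$ contains $J^\perp$ and $w$, so its rank is at most $\rho(J)-1$. Thus Lemma 2.2 applies to $\varphi-\varepsilon_0+\varepsilon_t$, a contradiction.

Let $w\notin J$. Then $\gamma(w)=\kappa u^{c-m}+\cdots$ with $m>0$ and $\kappa\ne0$, and $J':=J+kw$ is a large ideal with $\rho(J')=\rho(J)+2$. For $h\in J'^2$ the series $\widehat h:=\gamma(h)/\gamma(w)^2$ lies in $k+u^mk[[u]]$. Put
$$\varepsilon_t(h):=\varphi(w^2)\,\widehat h(0)+\kappa t^{-m}\big(\widehat h(t)-\widehat h(0)\big).$$
This is a combination of two evaluations, so its form on $J'$ has rank at most $2$. Moreover $\varepsilon_0$ vanishes on $J^2$ and agrees with $\varphi$ on $wJ'$. Hence the form of $\varphi-\varepsilon_0$ on $J'$ has rank $\rho(J)$. Lemma 2.2, applied to $J'$ and $\varphi-\varepsilon_0+\varepsilon_t$, again gives a contradiction. $\square$

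**Corollary 2.4.** *If $X$ is not cleavable and $I\subseteq\mathfrak m^e$ with $e\ge2$, then $\mathfrak m^e$ is large.*

*Proof.* Schemes of degree $2$ are cleavable, so $d\ge3$. Let $M:=e^{n+1}$ and $\gamma(x_i):=u^{M+e^i}$. The monomials of degree less than $e$ have pairwise distinct orders, all less than $Me$. Thus $\mathfrak m^e=\{f\mid v(f)\ge Me\}$. This contains $\{f\mid v(f)\ge v(I)\}$, which is large by Proposition 2.3 with $J_0=S$. $\square$

## 3. $k$-Algebras of degree close to $2\binom{n+e-1}{n}$

In this section we prove Theorem B. Let $X$ be as in its statement, and set $J:=\mathfrak m^e$ and $r:=\rho(J)=\dim_k(J/J^\perp)$. By Corollary 2.4,
$$d=2\binom{n+e-1}{n}+r.$$
If $r=0$ then $\varphi(\mathfrak m^{2e})=0$. Since $d$ is then the maximal degree in embedding dimension $n$ and level at most $2e-1$, the scheme $X$ is compressed of level $2e-1$ (see [Ia2]). From now on we assume $1\le r\le g(e)$ and look for a contradiction.

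The $e$-th Veronese embedding of any projective space satisfies property $N_{g(e)}$. This is proved in [J–P–W] for $e=2$, in [Vu] for $e=3$, in [V4] for $e=4$, and in [B–C–R] for $e\ge5$. We also recall Theorems 1.1 and 1.2 of [E–G–H–P], in the form we need.

> *Let $Z\subseteq\mathbb P^M_k$ satisfy $N_p$ and let $\Lambda$ be a linear space of dimension at most $p-1$ such that $\Gamma:=Z\cap\Lambda$ is finite. Then $\deg(\Gamma)\le\dim(\Lambda)+1$, and each quadric of $\Lambda$ through $\Gamma$ is the restriction of a quadric through $Z$.*

The case $\Gamma=\emptyset$ is included, since the proof only uses that the resolution of $Z$, restricted to $\Lambda$, is exact off a finite set.

The functional $\varphi$ is not homogeneous, but it becomes so in a larger set of variables. Choose $D$ with $\mathfrak m^D\subseteq I$ and let $W:=\mathfrak m/\mathfrak m^D$. We denote by $[b]\in W$ the class of $b\in\mathfrak m$. Multiplication gives a surjection $\operatorname{Sym}^eW\to J/J^\perp$. Its kernel defines a subscheme $\Gamma\subseteq\mathbb P(W)$, which is the intersection of the Veronese variety with $\Lambda:=\mathbb P(J/J^\perp)\cong\mathbb P^{r-1}_k$.

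This kernel contains $[a]^{e-2}\big([a][fb]-[b][fa]\big)$ for all $a,b\in\mathfrak m$ and $f\in S$. Hence the functions $[fa]/[a]$ glue to a function $\widetilde f$ on $\Gamma$, and
$$[fb]=\widetilde f\,[b]\quad\text{on }\Gamma.$$
It follows that $f\mapsto\widetilde f$ is a homomorphism of rings and that $\widetilde f$ is nilpotent for $f\in\mathfrak m$. In particular $\Gamma_{\rm red}\subseteq\mathbb P(\mathfrak m/\mathfrak m^2)$, and the component of degree $e$ of each element of $J^\perp$ vanishes on $\Gamma_{\rm red}$.

### 3.1. The case $\dim(\Gamma)\ge1$

Let $(a_1(u):\dots:a_n(u))$ parametrize a branch of a curve in $\Gamma_{\rm red}$. Choose linear forms $\ell_0,\ell_1$ having orders $0$ and $m$ on it, with $0<m<\infty$. Let $\gamma(x_i):=u^Ma_i(u)$ with $M>em$.

Then $v(J^\perp)\ge M(e+1)$, whereas the $e+1$ forms $\ell_0^{e-i}\ell_1^i$ have distinct orders less than $M(e+1)$. Proposition 2.3 yields a large ideal of codimension at least $e+1$ in $J$. Thus $r\ge2e+2>g(e)$, a contradiction.

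### 3.2. The case of finite $\Gamma$

The form $\varphi(fg)$ on $J/J^\perp$ is a non-zero functional on the quadrics of $\Lambda$. It vanishes on the restrictions of the quadrics through the Veronese variety, hence on all the quadrics through $\Gamma$. Therefore it factors through $H^0(\Gamma,\mathcal O_\Gamma(2e))$. Moreover $\deg(\Gamma)\le r$.

Choose a linear form $\ell\in S$ such that $[\ell]$ vanishes nowhere on $\Gamma$. Set $\zeta:=\widetilde\ell$ and $\xi_i:=[x_i]/[\ell]$, so that $\widetilde x_i=\zeta\xi_i$. If $b=\sum_{j\ge1}b_j$ is the decomposition of $b\in\mathfrak m$ into forms, then $[b]/[\ell]=\sum_j\zeta^{j-1}b_j(\xi)$. Thus $\zeta$ and the $\xi_i$ generate $O:=H^0(\Gamma,\mathcal O_\Gamma)$, and there is a non-zero functional $\vartheta$ on $O$ such that
$$\varphi(h)=\vartheta\Big(\sum_j\zeta^{j-2e}h_j(\xi)\Big),\qquad h\in\mathfrak m^{2e}.$$

Define $\psi_t$ by the same formula with $\zeta+t$ in place of $\zeta$. Its form on $J$ factors through $O\otimes k((t))$, so it has rank at most $r$. Over $k((t))$ the homomorphism $x_i\mapsto(\zeta+t)\xi_i$ sends $\ell$ to the unit $\zeta+t$. It therefore maps every power of $\mathfrak m$ onto $O\otimes k((t))$, and $\psi_t$ vanishes on none of them.

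By Lemma 2.2 the scheme $X$ is cleavable. This contradiction completes the proof of Theorem B. $\square$

## 4. $k$-Algebras with only local deformations

**Definition 4.1.** A *block* is a standard graded Artinian Gorenstein algebra $B=k[X]/\mathfrak b$, of level $s\ge4$, with $\mathfrak b_1=0$ and such that

(i) $\mathfrak b$ is generated in degrees at most $s/2$;

(ii) $k[X]_{s+1}=(\mathfrak b^2)_{s+1}+\mathfrak b_2\,k[X]_{s-1}$.

Here $X$ is a set of variables. We put $r(B):=\dim_k(B)-2\operatorname{emdim}(B)-2$.

Both conditions hold if $\mathfrak b$ is generated by quadrics. This section is devoted to the following

**Proposition 4.2.** *Let $B_1,\dots,B_m$ be blocks, $m\ge1$, of levels $s_1,\dots,s_m$, and let $p:=\sum_j\operatorname{emdim}(B_j)$. Let $q\ge8$ satisfy $\binom q2\ge p$, and set*
$$n:=p+q,\qquad d:=2n+2+\sum_jr(B_j),\qquad s:=\max_j s_j.$$
*Then for each $N\ge n$ the locus $\mathcal{H}ilb^G_d(\mathbb P^N_k)$ has an elementary component whose general algebra has embedding dimension $n$, level $s$ and non-symmetric Hilbert function.*

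Write $B_j=k[X_j]/\mathfrak b_j$, where $\mathfrak b_j=\operatorname{Ann}(G_j)$ for a functional $G_j$ on $k[X_j]_{s_j}$, and put $a_j:=\lfloor s_j/2\rfloor$. Let $Y$ be a further set of $q$ variables and $S:=k[X_1,\dots,X_m,Y]$. The letters $x,x'$ denote variables in $\bigcup_jX_j$, the letters $y,y'$ variables in $Y$, and $z$ any variable.

### 4.3. The cubic summand

Let $F$ be a general functional on $k[Y]_3$, let $\mathfrak k:=\operatorname{Ann}(F)\subseteq k[Y]$ and $K:=\mathfrak k_2$. Then $\dim_k(K)=\binom q2$. The main theorem of [Sz] says that $F$ has small tangent space, i.e. $k[Y]/\mathfrak k^2$ has dimension $q$ in degree $4$ and vanishes in degree $5$. Thus the functionals on $k[Y]_4$ vanishing on $K^2$ are the $F\circ\partial$, with $\partial$ a constant vector field.

If a cubic functional $C$ vanishes on $Kk[Y]_1$, then each $C\circ\partial$ vanishes on $K^2$. Viewing functionals as forms in the dual variables, this means that $F$ divides every linear multiple of $C$, whence $C\in kF$. We conclude that
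$$Kk[Y]_1=\ker(F),\qquad Kk[Y]_2=k[Y]_4,\qquad K^2k[Y]_1=k[Y]_5.\tag{4.3.1}$$

**Lemma 4.3.2.** *Let $\beta$ be a general functional on $K$. If $\lambda$ and $C$ are functionals on $k[Y]_1$ and $k[Y]_3$ with $C(yQ)=\lambda(y)\beta(Q)$ for all $y\in Y$ and $Q\in K$, then $\lambda=0$.*

*Proof.* Each hyperplane of $k[Y]_1$ contains an element $u_0$ such that the quadratic form $F(u_0\,\cdot\,\cdot)$ has corank at most $1$. Indeed this condition is open and it holds for the Fermat cubic.

Fix $\lambda\ne0$ and such a $u_0\in\ker(\lambda)$. For $u\in\ker(\lambda)$ the functional $C(u\,\cdot)$ vanishes on $K$, so it equals $F(M(u)\,\cdot)$ for a unique linear map $M\colon\ker(\lambda)\to k[Y]_1$. We have $F(u_0M(u)\,\cdot)=F(uM(u_0)\,\cdot)$. Hence $M$ depends on at most $q+(q-2)$ parameters, and $C$ on at most one more.

Letting $\lambda$ vary in $\mathbb P^{q-1}_k$, the exceptional $\beta$ fill a set of dimension at most $3q-2<\binom q2$. $\square$

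### 4.4. The algebra $A$

For each $x$ choose a general functional $\beta_x$ on $k[Y]_2$. Since $\binom q2\ge p$, the $\beta_x$ are linearly independent on $K$. Define $\varphi\colon S\to k$ to be $G_j$ on $k[X_j]_{s_j}$ and $F$ on $k[Y]_3$, put $\varphi(xQ):=\beta_x(Q)$ for $Q\in k[Y]_2$, and let $\varphi$ vanish on all the other monomials. Set $I:=\operatorname{Ann}(\varphi)$ and $A:=S/I$.

A direct check shows that $I$ contains the $\mathfrak b_j$ and the following *basic relations*:

* $xx'$, where $x$ and $x'$ belong to different blocks;
* $xy-Q_{xy}$, where $Q_{xy}\in k[Y]_2$ satisfies $F(Q_{xy}y')=\beta_x(yy')$ and $\beta_{x'}(Q_{xy})=0$ for all $y'$ and $x'$;
* $Q-c$, where $Q\in K$ and $c=\sum_jc_j$, with $c_j\in k[X_j]_{s_j-1}$ and $G_j(xc_j)=\beta_x(Q)$ for $x\in X_j$.

The independence of the $\beta_x$ on $K$ guarantees that $Q_{xy}$ exists and that every $c\in k[X_j]_{s_j-1}$ occurs in a relation of the third kind. Every $Q\in K$ occurs too.

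Give weight $1/s_j$ to the variables in $X_j$ and weight $1/3$ to those in $Y$. Then $Q_{xy}$ has greater weight than $xy$, and each $c_j$ has greater weight than $Q$.

Let $\mathcal B\subseteq S$ consist of $1$, forms giving bases of the $(B_j)_i$ for $0<i<s_j$, the set $Y$, a basis of a complement of $K$ in $k[Y]_2$, and an element $\sigma\in k[X_1]_{s_1}$ with $\varphi(\sigma)=1$. The relations above show that $\mathcal B$ spans $A$. The functional $\varphi$ vanishes in weight greater than $1$, and its part of weight $1$ is $F+\sum_jG_j$. Hence the Gram matrix of $\mathcal B$ is block anti-triangular and invertible. Thus $\mathcal B$ is a basis, and $A$ has degree $d$.

Let $\mathfrak a$ be the ideal spanned by the monomials of degree at least $4$, with two kinds of exceptions:

* the monomials of $k[X_j]$ of degree at most $s_j$;
* the monomials $z\mu$ with $z\notin X_j$ and $\mu\in k[X_j]$ of degree at most $a_j$.

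Then $\mathfrak m^{s+1}\subseteq\mathfrak a\subseteq I$. Let $\mathfrak n$ be the ideal generated by the quadratic monomials lying in no $k[X_j]$. A monomial of degree at least $4$ having, for every $j$, at least two factors outside $X_j$ lies in $\mathfrak n^2$. Therefore
$$\mathfrak a=\mathfrak n^2+\sum_j(X_j)^{s_j+1}+\sum_j\sum_{z\notin X_j}z\,(X_j)^{a_j+1}.\tag{4.4.1}$$

We call *dual pairs* the pairs of ideals
$$\mathfrak c=\mathfrak n+\sum_j(X_j)^{e_j},\qquad\mathfrak c'=(Y)^2+\sum_j(X_j)^{s_j+1-e_j},\qquad2\le e_j\le\frac{s_j+1}2,\tag{4.4.2}$$
together with the pair
$$\mathfrak c=\mathfrak n+\sum_j(X_j)^{a_j},\qquad\mathfrak c'=\mathfrak n+\sum_j(X_j)^{s_j+1-a_j}.\tag{4.4.3}$$
In each case $\mathfrak c\mathfrak c'\subseteq\mathfrak a$. By the symmetry of the Hilbert functions of the blocks,
$$|\mathcal B\cap\mathfrak c|+|\mathcal B\cap\mathfrak c'|=d.\tag{4.4.4}$$
So the images of $\mathfrak c$ and $\mathfrak c'$ in $A$ are each the orthogonal of the other, and they are spanned by $\mathcal B\cap\mathfrak c$ and $\mathcal B\cap\mathfrak c'$. When all the $e_j$ equal $2$ we have $\mathfrak c=\mathfrak m^2$. It follows that $I\subseteq\mathfrak m^2$.

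### 4.5. First order deformations

Let $\mathfrak q\subseteq\mathfrak a\cap I^2$ be the sum, over all dual pairs, of the ideals $(I\cap\mathfrak c)(I\cap\mathfrak c')$. It contains a power of $\mathfrak m$ and the following elements:

(a) the products of two basic relations, by (4.4.3);

(b) the products of a basic relation with $(\mathfrak b_j)_i$ for $i\ge a_j$, by (4.4.3);

(c) the products $f(Q-c)$ with $f\in I$, by (4.4.2);

(d) the spaces $(\mathfrak b_j^2)_{s_j+1}$, by (4.4.2).

**Lemma 4.5.1.** *Each functional $\psi$ on $\mathfrak a$ vanishing on $\mathfrak q$ is the restriction of $\varphi\circ\partial$ for some derivation $\partial$ of $S$.*

*Proof.* The functionals $\varphi\circ\partial$ vanish on $I^2$, so we may subtract them from $\psi$. By (b) and condition (i) of Definition 4.1,
$$z\,(\mathfrak b_j)_i\subseteq k[Y]_2\,k[X_j]_{i-1}+\mathfrak q,\qquad z\notin X_j,\quad i>a_j.\tag{4.5.2}$$

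*Step 1.* Let $\mathfrak d$ be generated by $\mathfrak m\mathfrak n^2$ and by the $z(X_j)^{s_j+1}$ with $z\notin X_j$. We claim that $\mathfrak d\subseteq\mathfrak q$. It suffices to show that each monomial generator is congruent modulo $\mathfrak q$ to a combination of monomials of $\mathfrak d$ of greater weight.

For $zk[X_j]_{s_j+1}$ this is (4.5.2). A quintic monomial of $\mathfrak m\mathfrak n^2$ with at least two factors outside $Y$ is the term of least weight of a variable times two basic relations of the first two kinds. For $xk[Y]_4$ and $k[Y]_5$ we use (4.3.1) and the elements
$$y(xy'-Q_{xy'})(Q-c),\qquad y(Q-c)(Q'-c').$$
In each case the remaining terms lie in $\mathfrak d$ and have greater weight, which proves the claim. Since $s_j\ge4$, (4.5.2) now also gives $z(\mathfrak b_j)_{s_j}\subseteq\mathfrak q$.

*Step 2.* Let $T:=k[Y]_4+\sum_xxk[Y]_3$, so that $\mathfrak mT\subseteq\mathfrak q$. By (a), each quartic monomial with exactly two factors in $Y$ lies in $T+\mathfrak q$.

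Let $f\in(\mathfrak b_j)_2$, or let $f=xx'$ be a basic relation. By (c) we have $fc\equiv fQ$ modulo $\mathfrak q$, hence $fc\in T+\mathfrak q$. Together with (d) and condition (ii) of Definition 4.1, this gives
$$k[X_j]_{s_j+1}\subseteq T+\mathfrak q,\qquad x'\,k[X_j]_{s_j}\subseteq T+\mathfrak q\quad(x'\notin X_j).\tag{4.5.3}$$
In particular $(X_j)^{s_j+2}\subseteq\mathfrak q$. As $2s_j-2\ge s_j+2$, expanding $(Q-c)(Q'-c')$ shows that $K^2\subseteq\mathfrak q$. By 4.3, after subtracting $\varphi\circ\partial$ for a constant vector field in the variables $Y$, we can assume $\psi(k[Y]_4)=0$.

*Step 3.* Fix $x\in X_j$ and $\sigma_j\in k[X_j]_{s_j}$ with $G_j(\sigma_j)=1$. Put $C(h):=\psi(xh)$ for $h\in k[Y]_3$, and $\lambda(y):=\psi(y\sigma_j)$. Applying $\psi$ to $(xy-Q_{xy})(Q-c)$ and using the previous steps, we obtain
$$C(yQ)=\psi(xyc_j)=\lambda(y)\beta_x(Q).$$
The second equality holds because $xc_j-\beta_x(Q)\sigma_j\in(\mathfrak b_j)_{s_j}$.

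Lemma 4.3.2 gives $\lambda=0$, so $\psi(yk[X_j]_{s_j})=0$. Then $C=\alpha_xF$ for some $\alpha_x\in k$, by (4.3.1). We subtract $\varphi\circ\sum_x\alpha_x\partial_x$, which vanishes on $k[Y]_4$ and on each $yk[X_j]_{s_j}$. Thus we can assume $\psi(T)=0$.

*Step 4.* Now $\psi$ vanishes on the spaces in (4.5.3). It also vanishes on $\mathfrak n^2$, by (a) and the first two steps. In view of (4.4.1), it can be non-zero only on the spaces $zk[X_j]_i$ with $z\notin X_j$ and $a_j<i<s_j$. On these it factors through $(B_j)_i$, by (4.5.2).

Since $B_j$ is Gorenstein, there is $h_{z,j}\in k[X_j]$ without constant term such that $\psi(z\mu)=\varphi(h_{z,j}\mu)$ for each monomial $\mu\in k[X_j]$ of degree greater than $a_j$. The functional $\varphi\circ h_{z,j}\partial_z$ vanishes on all the other monomials of $\mathfrak a$. Hence $\psi=\varphi\circ\sum_{z,j}h_{z,j}\partial_z$ on $\mathfrak a$. $\square$

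### 4.6. Deformations over $k[[t]]$

Let $\mathcal A$ be an $R$-algebra, free of rank $d$, with $\mathcal A/t\mathcal A=A$. Lift $\varphi$ to an $R$-linear map $\Phi\colon\mathcal A\to R$. It defines a perfect pairing on $\mathcal A$.

Let $\pi\colon R\otimes S\to\mathcal A$ be a homomorphism lifting $S\to A$, and assume that $\Phi\pi(\mathfrak a)\subseteq t^\delta R$. This holds for $\delta=1$. Let $\psi\colon\mathfrak a\to k$ be the reduction of $t^{-\delta}\Phi\pi$ modulo $t$. We claim that $\psi(\mathfrak q)=0$.

Take a dual pair, and let $U$ and $U'$ be the $R$-spans of $\mathcal B\cap\mathfrak c$ and $\mathcal B\cap\mathfrak c'$. In $\mathcal A/t^\delta\mathcal A$ their images are orthogonal direct summands, and by (4.4.4) each is the full orthogonal of the other. Since $\pi(\mathfrak c)$ is orthogonal to $\pi(U')$ modulo $t^\delta$, we get $\pi(\mathfrak c)\subseteq\pi(U)+t^\delta\mathcal A$.

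Thus for each $f\in I\cap\mathfrak c$ there is $\widetilde f\in f+tU$ with $\pi(\widetilde f)\in t^\delta\mathcal A$. Similarly, for each $g\in I\cap\mathfrak c'$ there is $\widetilde g\in g+tU'$ with $\pi(\widetilde g)\in t^\delta\mathcal A$. Then $\widetilde f\widetilde g\in R\otimes\mathfrak a$ and $\Phi\pi(\widetilde f\widetilde g)\in t^{2\delta}R$. Hence $\psi(fg)=0$, as claimed.

By Lemma 4.5.1 we have $\psi=\varphi\circ\partial$ on $\mathfrak a$. Define a new homomorphism by $\pi'(z):=\pi(z-t^\delta\partial z)$. It satisfies $\Phi\pi'(\mathfrak a)\subseteq t^{\delta+1}R$. Iterating and passing to the $t$-adic limit, we find $\pi$ with $\Phi\pi(\mathfrak a)=0$. As $\mathfrak a$ is an ideal and the pairing is perfect, this means
$$\pi(\mathfrak a)=0.\tag{4.6.1}$$

*Proof of Proposition 4.2.* By (4.6.1) the generic fibre of $\mathcal A$ is local, with residue field $k((t))$, and its level is at most $s$. The level is exactly $s$, because $\mathfrak m^s\not\subseteq I$. The orthogonality argument above, applied to $\mathfrak c=\mathfrak m^2$, shows that $\pi(R\otimes\mathfrak m^2)$ has rank $d-n-1$. So the embedding dimension is $n$.

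Moreover $(Y)+\mathfrak m^2$ annihilates $\mathfrak m^{s-1}$ modulo $\mathfrak a$. By Gorenstein duality, the Hilbert function of the generic fibre is at most $p<n$ in degree $s-1$, hence it is not symmetric.

Now embed $\operatorname{spec}(A)$ in $\mathbb P^N_k$ and take any component of $\mathcal{H}ilb^G_d(\mathbb P^N_k)$ through it. Each dense open subset of this component contains the generic point of a formal arc centred at $\operatorname{spec}(A)$. Hence the component has the required properties. $\square$

## 5. The locus $\mathcal{H}ilb^G_d(\mathbb P^n_k)$ for large $n$

It remains to find enough blocks of bounded embedding dimension. Small values of $r(B)$ come from simplicial spheres.

**Lemma 5.1.** *If $r=6$, $r=8$ or $r\ge10$, there is a block of level $4$ with $r(B)=r$.*

*Proof.* An Artinian reduction of the face ring of a flag simplicial $3$-sphere is Gorenstein of level $4$ and defined by quadrics, hence it is a block. Its Hilbert function is the $h$-vector $(1,h_1,h_2,h_1,1)$ of the sphere (see [St]), so $r(B)=h_2$.

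The join of two squares has $h$-vector $(1,4,6,4,1)$, and the join of two pentagons has $h$-vector $(1,6,11,6,1)$. Both have an edge whose link is a square. Subdividing such an edge preserves the flag property and adds $(0,1,2,1,0)$ to the $h$-vector (see [Ga]). The two halves of the edge again have a square as link, so the operation can be repeated. $\square$

Large values are obtained from Segre products, with nine variables only.

**Lemma 5.2.** *For each $a\ge3$ there is a block of embedding dimension $9$, level $3a-3$ and degree*
$$P(a):=\frac{11a^5+5a^3+4a}{20}.$$

*Proof.* Let $E:=k[u_1,u_2,u_3]$ and $\mathfrak f:=(u_1^a,u_2^a,u_3^a)$, and set
$$B:=\bigoplus_i\,(E/\mathfrak f)_i\otimes(E/\mathfrak f)_i.$$
This is a standard graded Gorenstein algebra of level $s=3a-3$ and embedding dimension $9$. Its degree is the coefficient of $\tau^{s}$ in $(1+\tau+\dots+\tau^{a-1})^6$, namely
$$\binom{3a+2}5-6\binom{2a+2}5+15\binom{a+2}5=P(a).$$

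The Segre ring $\bigoplus_iE_i\otimes E_i$ is defined by quadrics. The algebra $B$ is its quotient by the ideal generated by $\mathfrak f_a\otimes E_a+E_a\otimes\mathfrak f_a$. Since $2a\le s$, condition (i) holds. In degree $s+1$ the square of this ideal contains
$$(\mathfrak f_a\otimes E_a)(E_{s+1-a}\otimes\mathfrak f_{s+1-a})=\mathfrak f_{s+1}\otimes\mathfrak f_{s+1}=E_{s+1}\otimes E_{s+1},$$
which gives condition (ii). $\square$

We recall Kamke's solution of Waring's problem for polynomials (see [Ka], and Chapter 11 of [Na]).

> *Let $f$ be a non-constant polynomial mapping $\mathbb N$ to $\mathbb N$, with $f(0)=0$, whose values have greatest common divisor $1$. Then there is $m_0$ such that each sufficiently large integer is a sum of at most $m_0$ values of $f$.*

*Proof of Theorem A.* The general point of an elementary component is not cleavable. If its embedding dimension is $n$, Theorem B with $e=2$ gives $d=2n+2$ or $d\ge2n+8$.

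Conversely, the case $d=2n+2$ is [Sz]. In the other cases $r:=d-2n-2$ is $6$, $8$ or at least $10$. The polynomial $f(x):=P(x+2)-20$ has
$$f(0)=0,\qquad f(1)=121,\qquad f(2)=560,$$
so Kamke's theorem applies. Its positive values are the numbers $r(B)$ of the blocks in Lemma 5.2. Thus each sufficiently large $r$ equals $\sum_jr(B_j)$ for blocks of total embedding dimension at most $9m_0$. The finitely many remaining values of $r$ are covered by Lemma 5.1.

Hence there is $p_0$ such that every $r$ under consideration is obtained from blocks of total embedding dimension $p\le p_0$. Choose $q_0\ge8$ with $\binom{q_0}2\ge p_0$ and set $n_0:=p_0+q_0$. For $n\ge n_0$, Proposition 4.2 with $q:=n-p$ gives the required component. $\square$

**Corollary 5.3.** *If $N$ is sufficiently large, $\mathcal{H}ilb^G_d(\mathbb P^N_k)$ has an elementary component for every $d\ge40$.*

*Proof.* The property of having only irreducible deformations does not depend on the embedding. For $d\ge2n_0+12$ we can therefore use Theorem A with $n=n_0$. Only finitely many degrees remain. The even ones are covered by [Sz]. The odd ones are covered by Proposition 4.2 for the single block with Hilbert function $(1,6,11,6,1)$, which gives $d=2q+25$ for each $q\ge8$. $\square$

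**Remark 5.4.** The blocks $k[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$ give elementary components of each level $s\ge4$. A single block of Lemma 5.2, with $q=8$, gives an elementary component of $\mathcal{H}ilb^G_{P(a)+16}(\mathbb P^{17}_k)$ for every $a\ge3$.

**Remark 5.5.** We have not decided the degrees $2n+9$ and $2n+11$, nor estimated $n_0$. Theorem A shows that the bound in Theorem B is sharp for $e=2$ and $n$ large. We do not know whether it is sharp for $e\ge3$.
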